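\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\weak}{\rightharpoonup}

\begin{document}
\title{A short proof of the lower bound for the measurable chromatic number
of the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Hyp(d)$ be the graph joining the pairs of points of the hyperbolic plane
that lie at distance $d$. DeCorte and Golubev used harmonic analysis to show
that, for large $d$, a measurable proper colouring of $\Hyp(d)$ has at least
$6$ colours.

We give a short proof by elementary real analysis: we rescale the upper
half-plane and take a weak limit of the colour classes. The proof works with
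any number in place of $6$, so it also recovers the fact, recently proved by
Voronov, that the measurable chromatic number of $\Hyp(d)$ tends to infinity.
\end{abstract}

\section{Introduction}

How many colours does it take to colour $\R^2$ if points at distance $1$ must
be coloured differently? This is the Hadwiger--Nelson problem. Seven colours
suffice. Falconer~\cite{Fal} showed that five are necessary when the colour
classes are measurable, de Grey~\cite{dG} removed the measurability assumption,
and a recent preprint~\cite{OAI} raises the lower bound to six.

Kahle~\cite{Kah} raised the same question for the hyperbolic plane $\Hyp$ of
curvature $-1$, where the answer may depend on the forbidden distance $d$.
Write $\chi(\Hyp(d))$ for the chromatic number of the distance-$d$ graph, and
$\chi_m(\Hyp(d))$ for its \emph{measurable chromatic number}, in which the
colour classes must be measurable with respect to hyperbolic area.
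Kloeckner~\cite{Klo} and Parlier and Petit~\cite{PP} gave upper bounds linear
in $d$, and Exoo and Ismailescu~\cite{EI} found a distance at which five
colours are needed. The purpose of this note is a simple proof of the following
theorem.

\begin{theorem}[DeCorte and Golubev~\cite{DG}]\label{thm:main}
There is a $d_0$ such that the following holds for every $d\ge d_0$. If $\Hyp$
is covered by measurable sets $C_1,\dots,C_k$, none of which contains two
points at distance $d$, then $k\ge 6$.
\end{theorem}

We know of two earlier proofs. The original one is spectral. It combines the
Plancherel theorem for the Helgason--Fourier transform, a Hoffman bound for
operators, and an asymptotic analysis of spherical functions, and it yields a
bound tending to about $5.6$. The second is due to Voronov~\cite{Vor}, who
proved the much stronger result
\begin{equation}\label{eq:voronov}
 \Bigl(\frac{\log 2}{8}-o(1)\Bigr)\frac{d}{(\log d)^2}
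 \le \chi_m(\Hyp(d))=\chi(\Hyp(d))\le (1+o(1))\frac{d}{\log d}.
\end{equation}
His lower bound starts from the energy argument of Bousquet, Esperet,
Harutyunyan and de Joannis de Verclos~\cite{BEHV} for distance graphs of trees.
He extends it to colourings with a few monochromatic edges, places a tree at
random in $\Hyp$, and controls the errors in the edge lengths by an operator
norm estimate on the affine group.

Our proof uses neither spectral theory nor an auxiliary finite graph. In
suitable coordinates, the circle of radius $d$ about $(x,u)$ contains an arc
which tends, as $d\to\infty$, to the segment $\{(x+uv,v):0<v<1\}$. For small
$u$ this segment is almost vertical. So a point near the boundary should avoid
every colour that occurs on the vertical line through it. This is absurd,
because its own colour occurs there. Two lemmas make the argument rigorous, one
for $d\to\infty$ and one for $u\to0$.

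Both lemmas have precedents. The principle that fine-scale oscillation does not
affect the number of pairs at a given distance appears in the work of
Bourgain~\cite{Bou} and Bukh~\cite{Buk}. Lemma~\ref{lem:weak} is an instance of
it, and is akin to the velocity averaging lemmas of kinetic theory~\cite{GLPS}.
Its closest relative is \cite[Lemma~4]{Vor}, which uses the same horizontal
scaling and is also proved by expanding a square and changing variables.
Lemma~\ref{lem:small} is the usual argument for Steinhaus's theorem~\cite{Ste}.
What we add is the passage to a weak limit, and the short contradiction on
vertical lines which then becomes available. Together they replace the tree,
its combinatorics and all quantitative estimates.

Section~\ref{sec:prelim} sets up the coordinates and recalls two textbook
facts. Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:open}
lists some questions.

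\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperbolic Plane}

We use the upper half-plane model, in which (see \cite[Chapter~1]{Kat})
\[
 \cosh\operatorname{dist}(a+ib,\,a'+ib')=\frac{(a-a')^2+b^2+b'^2}{2bb'}.
\]
Given $d>0$, assign the coordinates $(x,u)\in\R\times(0,\infty)$ to the point
$x\sqrt{2\cosh d}+iu^2$. Then $(x,u)$ and $(x',v)$ are at distance $d$ if and
only if
\begin{equation}\label{eq:dist}
 (x-x')^2=u^2v^2-\frac{u^4+v^4}{2\cosh d}.
\end{equation}
Hyperbolic area and Lebesgue measure $dx\,du$ have the same measurable sets.
All integrals below are taken with respect to Lebesgue measure.

\subsection{Weak Convergence and Translations}

Let $Q=(0,1)^2$ and $Q_\delta=(0,1)\times(0,\delta)$ for $0<\delta<1$.
Functions on $Q$ are extended by zero outside $Q$. For uniformly bounded
functions on $Q$, we write $f_n\weak f$ if $\int_Q f_n\phi\to\int_Q f\phi$ for
every $\phi\in L^1(Q)$. We need two standard facts
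(see \cite[Chapters~3 and~4]{Bre}).
\begin{itemize}
\item \emph{Weak-$*$ compactness.} Every sequence of Borel functions
$Q\to[0,1]$ has a subsequence converging in this sense to a Borel function
$Q\to[0,1]$.
\item \emph{Continuity of translation.} If $\phi\in L^1(\R)$, then
$\|\phi(\cdot+a)-\phi\|_{L^1(\R)}\to0$ as $a\to0$.
\end{itemize}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Adjacency in the rescaled coordinates}

For $u,v\in(0,1]$ put
\[
 r_d(u,v)=\sqrt{\max\Bigl\{0,\;u^2v^2-\frac{u^4+v^4}{2\cosh d}\Bigr\}}.
\]
Clearly $0\le r_d(u,v)\le u$. On each square $[\delta,1]^2$ with $\delta>0$, we
have $r_d(u,v)\to uv$ in the $C^1$ norm as $d\to\infty$. For a bounded Borel
function $f$ on $Q$, define
\[
 T_df(x,u)=\int_0^1 f\bigl(x+r_d(u,v),\,v\bigr)\,dv
 \qquad(x\in\R,\ 0<u<1).
\]
By \eqref{eq:dist}, the points $(x,u)$ and $(x+r_d(u,v),v)$ are at distance $d$
whenever $r_d(u,v)>0$. Hence, if a Borel set $C\subseteq Q$ contains no two
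points at distance $d$, then
\begin{equation}\label{eq:indep}
 0\le\int_Q \one_C\,T_d\one_C\le
 \bigl|\{(u,v)\in(0,1)^2: r_d(u,v)=0\}\bigr|.
\end{equation}
The right-hand side tends to $0$ as $d\to\infty$.

\subsection{Passing to the limit}

Theorem~\ref{thm:main} follows at once from the next statement.

\begin{theorem}\label{thm:limit}
$\chi_m(\Hyp(d))\to\infty$ as $d\to\infty$.
\end{theorem}

The first lemma says that averaging turns weak convergence into strong
convergence.

\begin{lemma}\label{lem:weak}
Let $d_n\to\infty$, and let $g_n:Q\to[-1,1]$ be Borel functions with
$g_n\weak0$. Then $\int_Q|T_{d_n}g_n|\to0$.
\end{lemma}

\begin{proof}
Write $r_n=r_{d_n}$. Expanding the square as an integral over $v$ and $w$, and
substituting $s=x+r_n(u,v)$, we get
\[
 \int_0^1\!\!\int_\R (T_{d_n}g_n)^2\,dx\,du=\int_Q g_n(s,v)J_n(s,v)\,ds\,dv,
\]
where
\[
 J_n(s,v)=\int_0^1\!\!\int_0^1 g_n\bigl(s+r_n(u,w)-r_n(u,v),\,w\bigr)\,du\,dw.
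\]
Since $|J_n|\le1$, by Cauchy--Schwarz and bounded convergence it suffices to
show that $J_n(s,v)\to0$ for each fixed $(s,v)\in Q$.

Fix also $w\in(0,1)\setminus\{v\}$ and $0<\delta<\min\{v,w\}$. The functions
$t_n(u)=s+r_n(u,w)-r_n(u,v)$ converge in $C^1[\delta,1]$ to $t(u)=s+u(w-v)$. In
particular, they are strictly monotone on $[\delta,1]$ for large $n$. As
$|g_n|\le1$,
\begin{align*}
 (w-v)\int_\delta^1 g_n(t_n(u),w)\,du
 &=\int_\delta^1 g_n(t_n(u),w)\,t_n'(u)\,du+o(1)\\
 &=\int_{t_n(\delta)}^{t_n(1)} g_n(y,w)\,dy+o(1)\\
 &=(w-v)\int_\delta^1 g_n(t(u),w)\,du+o(1),
\end{align*}
where the last step replaces the endpoints by their limits $t(\delta)$ and
$t(1)$. Since $\delta$ can be arbitrarily small, it follows that
\[
 \int_0^1 g_n(t_n(u),w)\,du-\int_0^1 g_n(t(u),w)\,du\to0 .
\]
Integrating over $w$, bounded convergence gives
\[
 J_n(s,v)=\int_0^1\!\!\int_0^1 g_n\bigl(s+u(w-v),w\bigr)\,du\,dw+o(1)
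 =\int_Q g_nK+o(1).
\]
Here $K(y,w)=1/|w-v|$ if $y$ lies strictly between $s$ and $s+w-v$, and
$K(y,w)=0$ otherwise. The function $K$ does not depend on $n$, and
$\int_QK\le1$. Thus $\int_Qg_nK\to0$, because $g_n\weak0$.
\end{proof}

The second lemma says that, near the boundary, $T_d$ is close to averaging over
vertical lines.

\begin{lemma}\label{lem:small}
Let $f:Q\to[0,1]$ be Borel, and put $h(x)=\int_0^1f(x,v)\,dv$. There is a
function $\omega$, with $\omega(\delta)\to0$ as $\delta\to0$, such that for all
$d>0$ and $0<\delta<1$,
\[
 \int_{Q_\delta}|T_df(x,u)-h(x)|\,dx\,du\le\delta\,\omega(\delta).
\]
\end{lemma}

\begin{proof}
Take
\[
 \omega(\delta)=\int_0^1\sup_{0\le a\le\delta}
 \|f(\cdot+a,v)-f(\cdot,v)\|_{L^1(\R)}\,dv.
\]
By continuity of translation, the supremum may be taken over rational $a$, so
it is measurable in $v$, and it tends to $0$ with $\delta$ for each $v$. It is
also at most $2$, so $\omega(\delta)\to0$. If $u<\delta$, then
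$0\le r_d(u,v)\le\delta$ for all $v$, whence
$\int_\R|T_df(x,u)-h(x)|\,dx\le\omega(\delta)$. Now integrate over
$u\in(0,\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Suppose that for some $k$ and some sequence $d_n\to\infty$, each $\Hyp(d_n)$
has a measurable proper colouring with $k$ colours. View the $n$th colouring in
the coordinates belonging to $d_n$, and restrict it to $Q$. By shrinking the
colour classes, we may assume that they are disjoint Borel sets covering almost
all of $Q$. Let $f_{n,1},\dots,f_{n,k}$ be their indicator functions. After
passing to a subsequence, we have $f_{n,i}\weak f_i$ for each $i$, where the
$f_i:Q\to[0,1]$ are Borel and $\sum_if_i=1$ almost everywhere. Let $h_i$ and
$\omega_i$ be the functions that Lemma~\ref{lem:small} associates with $f_i$.

Fix $\delta\in(0,1)$. Multiply the identity
\[
 h_i=T_{d_n}f_{n,i}+T_{d_n}(f_i-f_{n,i})+(h_i-T_{d_n}f_i)
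\]
by $f_{n,i}$, integrate over $Q_\delta$, and let $n\to\infty$. The left-hand
side tends to $\int_{Q_\delta}f_ih_i$. On the right, the first term tends to
$0$ by \eqref{eq:indep}, the second tends to $0$ by Lemma~\ref{lem:weak}, and
the third is at most $\delta\,\omega_i(\delta)$ by Lemma~\ref{lem:small}.
Summing over the colours, we obtain
\begin{equation}\label{eq:upper}
 \frac1\delta\int_{Q_\delta}\sum_{i=1}^k f_i(x,u)h_i(x)\,dx\,du
 \le\sum_{i=1}^k\omega_i(\delta).
\end{equation}

For almost every $x\in(0,1)$ we have $\sum_ih_i(x)=1$, so we can define
$m(x)>0$ to be the smallest nonzero number among $h_1(x),\dots,h_k(x)$. If
$h_i(x)=0$, then $f_i(x,u)=0$ for almost every $u$. Therefore, almost
everywhere on $Q$,
\[
 \sum_{i=1}^k f_i(x,u)h_i(x)\ge m(x)\sum_{i=1}^k f_i(x,u)=m(x).
\]
The left-hand side of \eqref{eq:upper} is thus at least
$\int_0^1m(x)\,dx>0$ for every $\delta$, while the right-hand side tends to $0$
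as $\delta\to0$. This is a contradiction.
\end{proof}

\begin{remark}
Being a compactness argument, the proof gives no value for $d_0$ and no rate of
growth. For a rate, see \eqref{eq:voronov}. No explicit threshold is proved
in~\cite{DG} either, but the numerical computations reported there indicate
that $d_0=12$ works.
\end{remark}

\section{Open problems}\label{sec:open}

We end with three questions that the argument leaves unanswered.

\begin{enumerate}
\item Is $\chi_m(\Hyp(d))\ge6$ for every $d>0$?

\item The two sides of \eqref{eq:voronov} differ by a factor of order $\log d$.
Can a quantitative form of the argument above close this gap?

\item Is there an equally short proof that $\chi(\Hyp(d))\to\infty$, which does
not pass through Voronov's equality $\chi(\Hyp(d))=\chi_m(\Hyp(d))$?
\end{enumerate}

\end{document}
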